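\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\dd}{\mathsf d}
\newcommand{\ww}{\mathsf w}
\newcommand{\sn}{\mathsf s}
\newcommand{\cs}{\mathsf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\en}[1]{\langle #1\rangle}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
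\DeclareMathOperator{\vol}{vol}

\title[Optimal stability of the sharp spectral gap]{Optimal stability of the sharp spectral gap\\ in non-negatively curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectral gap of an $\RCD(0,N)$ space of diameter $D$ is at least $\pi^2/D^2$, and for finite $N$ equality is known to hold only for segments and circles. We determine the stability of this rigidity up to universal constants: \emph{if $\lambda_1=(1+\delta)\pi^2/D^2$, then the space is within Gromov--Hausdorff distance $CND\sqrt\delta$ of a segment or a circle}, and neither the power of $\delta$ nor the factor $N$ can be improved. We also prove that the rigidity persists for $N=\infty$, although Gromov--Hausdorff stability fails there.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A sharp eigenvalue estimate raises two further questions: which spaces attain it, and how far from those spaces one can be while almost attaining it. This paper concerns the estimate
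\begin{equation}\label{eq:ZY}
\lambda_1\ge \pi^2/D^2
\end{equation}
for spaces of diameter $D$ and non-negative Ricci curvature. Ketterer, Kitabeppu and Lakzian \cite{KKL} answered the first question for $\RCD(0,N)$ spaces with $N<\infty$. We remove the restriction on $N$, and we answer the second question with the optimal dependence on the deficit and on $N$.

\subsection*{A first look at the technical issues}
In the equality case, the arcsine of a normalized eigenfunction $u$ splits the space away from the extrema of $u$. There are two obstacles to making this quantitative. The function $\arcsin u$ degenerates at the extrema, and that is where the diameter bound must be used, with a precision comparable to the deficit. Also, the usual tools of almost splitting, such as doubling and the segment inequality, have constants that are exponential in $N$. We therefore replace $\arcsin u$ by a Kantorovich potential, and we work with dimension-free estimates for the heat flow.

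\subsection*{Earlier work}
\subsubsection*{Spectral bounds}
Inequality \eqref{eq:ZY} is due to Payne and Weinberger \cite{PW} for convex domains and to Zhong and Yang \cite{ZY} for manifolds. Comparison with one-dimensional models was developed in \cite{Kr,BQ}, and nonsmooth versions were obtained in \cite{JZ,CM2}.

\subsubsection*{Rigidity results}
Hang and Wang \cite{HW} showed that the circle is the only closed manifold attaining \eqref{eq:ZY}. By \cite{KKL}, segments and circles with constant density are the only compact $\RCD(0,N)$ spaces, $N<\infty$, that attain it. That paper also deduces almost rigidity by compactness, without a rate. Rigidity in infinite dimension was known under a positive curvature bound \cite{GKKO}.

\subsubsection*{Stability results}
Hang and Wang conjectured that for convex domains \eqref{eq:ZY} can be improved by a term quadratic in the width. Amato, Bucur and Fragal\`a \cite[Theorem 2]{ABF} proved
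\begin{equation}\label{eq:ABF}
\lambda_1\ge \pi^2/D^2+c(n)\,a_2^2/D^4
\end{equation}
for convex domains in $\R^n$, where $a_2$ is the second largest semi-axis of the John ellipsoid. The planar case was proved independently by Wang and Xu \cite{WX}. Under positive curvature there are quantitative results on the diameter, the eigenfunction and its distribution \cite{CMS,FV}. We know of no earlier rate for the rigidity of \eqref{eq:ZY} outside Euclidean space, even for smooth manifolds.

\subsection*{Main results}
Let $(X,\dd,\m)$ be a metric measure space of diameter $D\in(0,\infty)$, with $\m$ a probability measure of full support. The \emph{model spaces} are $M=[0,D]$ and $M=\R/2D\mathbb Z$, with normalized length measure $\m_M$. Put
\[
\lambda_1=\inf_{u}\frac{\int|\nabla u|^2\,d\m}{\Var_\m u},\qquad
\delta=\frac{\lambda_1D^2}{\pi^2}-1,\qquad
\ww=\min_M \dd_{GH}(X,M).
\]
Throughout, $c$ and $C$ denote positive \emph{universal} constants. In particular they do not depend on $N$.

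\begin{theorem}\label{thm:main}
Let $X$ be an $\RCD(0,N)$ space as above, with $1\le N\le\infty$.
\begin{enumerate}
\item We have $\delta\ge0$, with equality if and only if $X$ is isomorphic to a model space.
\item If $N<\infty$, there are a model space $M$ and a Borel map $\theta:X\to M$ with
\[
\sup_{x,y}\big|\dd(x,y)-\dd_M(\theta(x),\theta(y))\big|\le CND\sqrt\delta,\qquad
\|\theta_*\m-\m_M\|_{TV}\le CN\sqrt\delta .
\]
Consequently $\ww\le CND\sqrt\delta$, that is,
\begin{equation}\label{eq:main}
\lambda_1\ge\frac{\pi^2}{D^2}+\frac{c}{N^2}\,\frac{\ww^2}{D^4}.
\end{equation}
\end{enumerate}
\end{theorem}

Inequality \eqref{eq:main} is optimal in the whole range of the parameters.

\begin{theorem}\label{thm:sharp}
For $2\le N\le\infty$ and $\eps>0$, the supremum of $\ww/D$ over all $\RCD(0,N)$ spaces with $\delta\le\eps$ lies between $c\min\{1,N\sqrt\eps\}$ and $C\min\{1,N\sqrt\eps\}$.
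\end{theorem}

Thus $\RCD(0,\infty)$ spaces are rigid but not almost rigid in the Gromov--Hausdorff sense. We do not compute the universal constants; one step of the proof uses compactness.

\subsection*{Road map to the proof}
Normalize $D=\pi$.
\begin{enumerate}
\item We show that $X$ is \emph{ruled}: its measure is almost uniformly swept out by geodesics, called needles, of average length $\pi-O(\delta)$, along which a single $1$-Lipschitz function $\vp$ has slope $1$. For $N<\infty$ we use localization, as in \cite{KKL}, and a stable form of the near constancy of $u^2+|\nabla u|^2$.
\item Away from the ends of the needles, the heat flow almost commutes with motion along curves on which $\vp$ has slope almost $1$. This is a relative of the commutator estimate of Ambrosio and Trevisan \cite{AT}, but it needs no Hessian.
\item A geodesic from the bottom of one needle to the top of another is such a curve, because its length is at most $\pi$. Using Wang's Harnack inequality at the two ends, we deduce that a small set of needles cannot be isolated at scales much larger than $\sqrt\delta$.
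\item By contracting towards a point, we find that every point is within $CN\sqrt\delta$ of a definite fraction of the needles. Only this step uses the value of $N$.
\item Above that scale $X$ is Ahlfors $1$-regular. It follows that the needles form one thin tube, or two thin tubes that close up to a circle.
\end{enumerate}

\subsection*{Main consequences}
\begin{corollary}[Triangles and convex domains]\label{cor:tri}
If $X$ contains three points at mutual distance $l\le D/2$, then $\ww\ge l/6$. In particular \eqref{eq:ABF} holds with $c(n)=c/n^2$.
\end{corollary}
\begin{proof}
A correspondence with $M$ of distortion less than $l/3$ would give three points of $M$ with mutual distances in $(2l/3,4l/3)$. These distances add up to less than $2D$, so one of them is the sum of the other two, which is impossible. A convex body in $\R^n$ is an $\RCD(0,n)$ space and contains a disc of radius $a_2\le D/2$, so we may take $l=a_2$ in \eqref{eq:main}.
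\end{proof}

\begin{corollary}[A volume term in the Zhong--Yang inequality]
Let $X$ be a closed Riemannian manifold of dimension $n\ge2$ with $\mathrm{Ric}\ge0$, and let $\omega_n$ be the volume of the unit ball of $\R^n$. Then
\[
\lambda_1\ge\frac{\pi^2}{D^2}\bigg(1+\frac{c}{n^2}\Big(\frac{\vol X}{\omega_nD^n}\Big)^{2/(n-1)}\bigg).
\]
\end{corollary}
\begin{proof}
Let $\rho=\min\{D,CnD\sqrt\delta\}$. By Theorem \ref{thm:main}, $X$ is covered by at most $3D/\rho$ balls of radius $2\rho$. Bishop's inequality gives $\vol X\le3(D/\rho)\,\omega_n(2\rho)^n$.
\end{proof}
Products of a circle with small flat tori show that the exponent $2/(n-1)$ is optimal.

\begin{remark}
The Riemannian hypothesis cannot be dropped. The rectangle $[0,\pi]\times[0,1]$ with the $\ell^p$ norm, $1<p<\infty$, is a non-branching $\CD(0,2)$ space with $\lambda_1\le1$. As $p\to\infty$ its diameter tends to $\pi$, but $\ww$ does not tend to $0$.
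\end{remark}

\subsection*{Organization of the paper}
Section \ref{sec:pre} states the known results that we use. Rulings are constructed in \S\ref{sec:spec}, and the heat flow along them is studied in \S\ref{sec:heat}. In \S\ref{sec:thin} we show that ruled spaces are thin. Both theorems are proved in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

Every $\RCD(0,N)$ space is an $\RCD(0,\infty)$ space. Integrals over $X$ are taken with respect to $\m$ unless another measure is shown.

\subsection{The heat flow}
Let $P_t=e^{t\Delta}$. The following facts hold on $\RCD(0,\infty)$ spaces; see \cite[\S6]{AGS} and \cite{Sav}, and see \cite{Wa,Li} for the Harnack inequality \eqref{eq:harnack}. A Sobolev function with $|\nabla w|\le1$ has a $1$-Lipschitz representative. For bounded $w$, the function $P_tw$ has a Lipschitz representative, which we always use, and
\begin{align}
2t\,|\nabla P_tw|^2&\le P_t(w^2)\quad\text{a.e.},\label{eq:rev}\\
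(P_tw(x))^2&\le e^{\dd(x,y)^2/2t}\,P_t(w^2)(y)\quad\text{for all }x,y.\label{eq:harnack}
\end{align}
For Lipschitz $w$ we have $|\nabla P_tw|\le P_t|\nabla w|$ a.e. Moreover, along \emph{every} $1$-Lipschitz curve $\sigma$,
\begin{equation}\label{eq:BE}
\Big|\frac{d}{dt}P_\tau w(\sigma(t))\Big|^2\le P_\tau(|\nabla w|^2)(\sigma(t))\quad\text{for a.e. }t.
\end{equation}

By \eqref{eq:harnack}, $\|P_tw\|_\infty\le e^{D^2/4t}\|w\|_2$. So $P_t$ is Hilbert--Schmidt, and $\lambda=\lambda_1>0$ is an eigenvalue with a Lipschitz eigenfunction $u$. Put $g=|\nabla u|$. If $D=\pi$ and $\lambda\le2$, then $\|u\|_\infty+\|g\|_\infty\le C\|u\|_2$. Since $e^{-\lambda t}g\le P_tg$, we have $\int g(g-P_tg)\le\lambda t\int g^2$. Hence $g\in W^{1,2}$, and letting $t\to0$ gives
\begin{equation}\label{eq:kato}
\int\nabla g\cdot\nabla\phi\le\lambda\int g\phi\qquad\text{for }0\le\phi\in W^{1,2}.
\end{equation}

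\subsection{Optimal transport}
The following hold on $\RCD(0,\infty)$ spaces.
\begin{itemize}
\item[(T1)] If two probability measures with bounded support are at most $\Lambda\m$, they are joined by a probability measure on constant speed geodesics all of whose time marginals are at most $\Lambda\m$ \cite{Ra,AGS}.
\item[(T2)] Let $Z_t(A,B)$ be the set of points at fraction $t$ of a geodesic from $A$ to $B$, where $A,B$ are compact. Then $\m(Z_t(A,B))\ge\m(A)^{1-t}\m(B)^t$. On $\RCD(0,N)$ spaces with $N<\infty$, also $\m(Z_t(A,\{x\}))\ge(1-t)^N\m(A)$ \cite{St}.
\item[(T3)] A $W_2$-optimal plan between absolutely continuous measures is induced by a map \cite{RS}.
\item[(T4)] The $\RCD(0,\infty)$ condition is stable under pointed measured Gromov--Hausdorff convergence \cite{GMS}.
\end{itemize}

\subsection{One-dimensional localization}
The next theorem is due to Klartag \cite{Kl} for manifolds.

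\begin{theorem}[{\cite[Theorem 5.1 and its proof]{CM1}}]\label{thm:loc}
Let $X$ be a compact $\RCD(0,N)$ space, $N<\infty$. Let $u$ be bounded with $\int u=0$, and let $\vp$ minimize $\int u\vp$ among $1$-Lipschitz functions. Up to a null set, $X$ is the disjoint union of a set $Z$, on which $u=0$ a.e., and of transport rays of $\vp$. These are unit speed geodesics $\gamma_q:I_q\to X$ with $\vp(\gamma_q(t))=t$. Moreover
\[
\m|_{X\setminus Z}=\int\m_q\,d\q(q),\qquad \m_q=(\gamma_q)_*(h_q\,dt),\qquad\int u\,d\m_q=0,
\]
where $h_q$ is a log-concave probability density on the interval $I_q$.
\end{theorem}

A $W_1$-optimal plan from $u^+\m$ to $u^-\m$ moves mass along the rays in the direction of increasing $\vp$. Hence $\int u\vp\,d\m_q\le0$ for a.e.\ $q$.

Given a $1$-Lipschitz function $\vp$, we write $\partial w=\nabla\vp\cdot\nabla w$.

\begin{lemma}\label{lem:der}
Let $\nu=\int\gamma_*(h_\gamma\,dt)\,d\q(\gamma)\le C\m$, where the $\gamma$ are unit speed geodesics with $\vp(\gamma(t))=t$ and the $h_\gamma$ are positive and continuous on open intervals. Then $|\nabla\vp|=1$ $\nu$-a.e., and $(w\circ\gamma)'=(\partial w)\circ\gamma$ a.e.\ for every Lipschitz $w$.
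\end{lemma}
\begin{proof}
Letting $\tau\to0$ in \eqref{eq:BE} gives $|(w\circ\gamma)'|\le|\nabla w|\circ\gamma$ for a.e.\ $(\gamma,t)$. Apply this to $\vp+sw$ for rational $s$, and let $s\to0$ from both sides.
\end{proof}

\section{Spectral analysis in almost extremal spaces}\label{sec:spec}

From now on $D=\pi$, so that $\lambda_1=1+\delta$. For $t\in[0,\pi]$ we write $\en t=\min\{t,\pi-t\}$.

\begin{definition}
Let $\vp:X\to[0,\pi]$ be $1$-Lipschitz. A \emph{needle} is a $1$-Lipschitz curve $\gamma:[0,\pi]\to X$ such that, for some $\eps_\gamma\in[0,1]$, we have $\vp(\gamma(t))=t$ on $[\eps_\gamma,\pi-\eps_\gamma]$ and $\gamma$ is constant on each of the two remaining intervals. A \emph{ruling} with constant $C_0$ consists of $\vp$ and a measure $\q$ of mass at most $1$ on needles, such that
\[
\frac1\pi\int\gamma_*\big(dt|_{[\eps_\gamma,\pi-\eps_\gamma]}\big)\,d\q(\gamma)=j\,\m,\qquad
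j\le C_0,\qquad \int(1-j)^2+\int\eps_\gamma\,d\q\le C_0\delta .
\]
\end{definition}

A needle is a unit speed geodesic on $[\eps_\gamma,\pi-\eps_\gamma]$. The aim of this section is the following theorem.

\begin{theorem}\label{thm:ruling}
We have $\delta\ge0$. If $N<\infty$ and $\delta\le1$, or if $N=\infty$ and $\delta=0$, then $X$ has a ruling with a universal constant $C_0$.
\end{theorem}

\subsection{The one-dimensional estimate}
The proof of the next lemma uses the substitution of Payne and Weinberger \cite{PW}, which is also the starting point in \cite{ABF,WX}.

\begin{lemma}\label{lem:1D}
There are universal $C_1\ge1$ and $\eps_0\in(0,1/C_1]$ with the following property. Let $h$ be a log-concave probability density on an interval $I\subset[0,\pi]$, extended by zero. Let $v$ be Lipschitz on $I$, with $\int vh=0$, $\int v^2h=\frac12$ and $\int tvh\le0$. Then $\int(v'^2-v^2)h\ge0$. If this number is at most $\eps\le\eps_0$, then $h\le C$, $h\ge c$ on $\{\en t>C_1\eps\}$, and for some $a$ with $a^2\le C\eps$,
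\begin{equation}\label{eq:1D}
\int_0^\pi\big|\pi h-1-a(t-\tfrac\pi2)\big|\,dt+\int\big[(v-\cos t)^2+(v'+\sin t)^2\big]h\,dt\le C\eps .
\end{equation}
\end{lemma}

\begin{proof}
Write $h=e^{-V}$, let $\alpha=\inf I$, and put $y=h^{-1/2}\int_\alpha^tvh$. Then $v\sqrt h=y'-V'y/2$.

Both $y$ and $V'y^2$ tend to $0$ at $\alpha$. This is clear if $V'$ is bounded near $\alpha$. Otherwise $V'\to-\infty$, and it follows from $\int_\alpha^th\le h(t)\min\{t-\alpha,1/|V'(t)|\}$. The same holds at the other endpoint, because $\int vh=0$. Integration by parts now gives
\[
\int v^2h=\int y'^2+\frac12\int y^2\,dV'+\frac14\int V'^2y^2,\qquad \int v^2h=-\int v'\sqrt h\,y .
\]
So $y$, extended by zero, belongs to $H^1_0(0,\pi)$, and
\begin{equation}\label{eq:PW}
\int(v'^2-v^2)h=\int(v'\sqrt h+y)^2+\int(y'^2-y^2)+\frac12\int y^2\,dV'+\frac14\int V'^2y^2 .
\end{equation}
The four terms are non-negative, by Wirtinger's inequality and the convexity of $V$.

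Suppose that their sum is at most $\eps$. Expanding in a sine series, $y=b\sin t+y_1$ with $\int y_1'^2\le C\eps$, and $|b|=\pi^{-1/2}+O(\eps)$. Since $|y_1|\le C\sqrt{\eps\en t}$, we have $|y|\ge c\en t$ on an interval $J=\{\en t>C\eps\}$. Thus $J\subset I$, and
\[
\int_J\en t^2\,dV'+\int_J\en t^2V'^2\,dt\le C\eps .
\]
Let $-a$ be a subgradient of $V$ at $\pi/2$. The last bound on $[\pi/4,3\pi/4]$ gives $a^2\le C\eps$. The function $k(t)=V(t)-V(\pi/2)+a(t-\pi/2)$ is convex and non-negative, it vanishes at $\pi/2$, and $\int_Jk\le\frac12\int_J\en t^2dV'\le C\eps$. By monotonicity on each side of $\pi/2$, we get $k\le C$ on $\{\en t>C_1\eps\}$. As $h=h(\pi/2)e^{a(t-\pi/2)-k}$ and $\int h=1$, the pointwise bounds on $h$ and the bound on the first integral in \eqref{eq:1D} follow.

In particular $\int(\sqrt{\pi h}-1)^2\le\int(\pi h-1)^2\le C\eps$. Together with \eqref{eq:PW} and $v\sqrt h=y'-V'y/2$, this bounds the second integral in \eqref{eq:1D}, with $v$ replaced by $\operatorname{sgn}(b)\,v$. Finally $b>0$, because $\int tvh\le0$ and $\int_0^\pi t\cos t\,dt=-2$.
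\end{proof}

\subsection{Proof of Theorem \ref{thm:ruling} for finite $N$}
Let $u$ be an eigenfunction for $\lambda=1+\delta\le2$, with $\|u\|_2=1$, and let $g=|\nabla u|$. Apply Theorem \ref{thm:loc}, and add a constant to $\vp$ so that $0\le\vp\le\pi$. Write $\sn=\sin\vp$ and $\cs=\cos\vp$. By locality, $u$, $g$ and $\nabla g$ vanish a.e.\ on $Z$. Off $Z$ we have $|\nabla\vp|=1$ a.e. Define
\[
A_q=\Big(2\int u^2d\m_q\Big)^{1/2},\qquad e_q=\int(g^2-u^2)\,d\m_q,\qquad \eps_q=\min\{\eps_0,e_q/A_q^2\},
\]
with $\eps_q=\eps_0$ if $A_q=0$. By Lemmas \ref{lem:der} and \ref{lem:1D}, $e_q$ is the sum of the non-negative integrals of $g^2-(\partial u)^2$ and $(\partial u)^2-u^2$. Also $\int e_q\,d\q=\delta$, so $\delta\ge0$.

Call $q$ \emph{good} if $\eps_q<\eps_0$. In that case Lemma \ref{lem:1D} applies to $u\circ\gamma_q/A_q$ with $\eps=\eps_q$. Otherwise $\int(u^2+g^2)\,d\m_q=A_q^2+e_q\le Ce_q$. For good $q$ let $J_q=\{\en t>C_1\eps_q\}$, and put $j=1/(\pi h_q)$ on $\gamma_q(J_q)$. Put $j=0$ elsewhere. We regard $A$ and $\eps$ as functions on $X$, with $A=0$ and $\eps=\eps_0$ on $Z$. Setting $E=|u-A\cs|+|\nabla u+A\sn\nabla\vp|$, we obtain
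\begin{equation}\label{eq:weighted}
\int E^2+\int A^2\eps\le C\delta,\qquad j\le C,\qquad \int(1-j)^2d\m_q\le C\eps_q .
\end{equation}
The good rays, restricted to $J_q$ and then extended by constants, will form the required ruling once we prove
\[
\mathcal I:=\int\eps\le C\delta .
\]
So the task is to remove the weight $A^2$ from \eqref{eq:weighted}. Put
\[
T=\nabla g-u\nabla\vp,\qquad T_0=T\cdot\nabla\vp=\partial g-u,\qquad \mathcal B=\int\sn^2|T|^2 .
\]

\smallskip\noindent\textbf{Step 1: $\mathcal I\le C(\mathcal B+\delta)$.}
Let $\tilde A=\sn g+\cs u$. Since $|g-A\sn|\le E$, each of $|\tilde A-A|$, $|\sn u-\cs g|$ and $|\nabla u+g\nabla\vp|$ is at most $2E$. We have
\[
\nabla\tilde A=\sn T+\cs(\nabla u+g\nabla\vp),
\]
so the Poincar\'e inequality gives $\Var A\le C(\mathcal B+\delta)$. As $A\ge0$ and $\int A^2=2$, Chebyshev's inequality gives $\m(A\le1)\le C\Var A$. Finally $\mathcal I\le\int A^2\eps+\m(A\le1)$.

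\smallskip\noindent\textbf{Step 2: the Bochner inequality.}
We have $0\le g+\partial u\le2E$ and $2g(g+\partial u)=|\nabla u+g\nabla\vp|^2$. Since $\sn|u|\le g+2E$, it follows that
\begin{equation}\label{eq:quad}
\int(g+\sn|u|)(g+\partial u)\le C\delta .
\end{equation}
Testing $\Delta u=-\lambda u$ against $\sn^2u$ and using \eqref{eq:quad}, we get
\begin{equation}\label{eq:test}
\int(\sn^2g^2-\sn^2u^2-2\sn\cs ug)=O(\delta).
\end{equation}
Now take $\phi=\sn^2g$ in \eqref{eq:kato} and substitute $\nabla g=T+u\nabla\vp$. This gives
\[
\mathcal B+2\int(\sn u+\cs g)\,\sn T_0+\int(\sn^2u^2+2\sn\cs ug)\le\lambda\int\sn^2g^2 .
\]
By \eqref{eq:test} and $|\sn u-\cs g|\le2E$,
\begin{equation}\label{eq:B}
\mathcal B\le C\delta+C\sqrt{\delta\mathcal B}+4\Big|\int\sn^2uT_0\Big| .
\end{equation}

\smallskip\noindent\textbf{Step 3: integration along the rays.}
Let $H=\sn^2ug$. Then $\partial H=\sn^2uT_0+F$, where $F=2\sn\cs ug+\sn^2g\,\partial u+\sn^2u^2$. By \eqref{eq:quad} and \eqref{eq:test}, $\int F=O(\delta)$. Therefore
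\[
\int\sn^2uT_0=\int j\,\partial H+\int(1-j)\sn^2uT_0+\int(1-j)F+O(\delta).
\]
We estimate the three integrals in turn.

On $J_q$ we have $|u\circ\gamma_q|\le CA_q$, by \eqref{eq:1D} and the lower bound on $h_q$. At the endpoints of $J_q$ we have $\sn\le C\eps_q$. Hence for Lipschitz $w$, Lemma \ref{lem:der} gives
\[
\Big|\int j\,\partial(\sn^2uw)\Big|\le C\|w\|_\infty\int A\eps^2\le C\|w\|_\infty\sqrt{\delta\mathcal I}.
\]
Taking $w=P_tg$ and letting $t\to0$, we bound the first integral by $C\sqrt{\delta\mathcal I}$.

By \eqref{eq:weighted}, $\|A(1-j)\|_2+\|u(1-j)\|_2\le C\sqrt\delta$. So the second integral is at most $C\sqrt{\delta\mathcal B}$ in absolute value.

For the third, let $F_0=(\sin^3\cos)'$. Then $|F-A^2F_0(\vp)|\le C(A+E)E$, so we may replace $F$ by $A^2F_0(\vp)$ at a cost $O(\delta)$. The function $F_0$ has integral zero on $[0,\pi]$ and is symmetric about $\pi/2$. Hence the term $a(t-\pi/2)$ in \eqref{eq:1D} drops out, and for good $q$
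\[
\int(1-j)F_0(\vp)\,d\m_q=\int F_0h_q-\frac1\pi\int_{J_q}F_0=O(\eps_q).
\]
For the other $q$ this bound is trivial. So the third integral is $O(\delta)$.

Now \eqref{eq:B} gives $\mathcal B\le C(\delta+\sqrt{\delta\mathcal B}+\sqrt{\delta\mathcal I})$. With Step 1 we conclude that $\mathcal B+\mathcal I\le C\delta$. \qed

\subsection{Proof of Theorem \ref{thm:ruling} for $N=\infty$}
Here we use neither localization nor compactness of $X$. In this subsection we normalize $\lambda_1=1$ instead of $D=\pi$, and we take $u$ with $\sup u=1$ and $\inf u=-k$, where $0<k\le1$.

\smallskip\noindent\textbf{Step 1: gradient comparison.}
We use the models of \cite{Kr,BQ}. Choose $a\in[0,2)$ with $k=\exp(-a\pi/\sqrt{4-a^2})$. The equation $v''-av'+v=0$ has a solution that increases from $-k$ to $1$ between consecutive critical points, on an interval of length $\pi/\sqrt{1-a^2/4}$. The function $p=v'\circ v^{-1}$ on $(-k,1)$ satisfies
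\[
pp'=ap-x,\qquad pp''=-(p'^2-ap'+1)<0,\qquad p^2p''-xp'+p=0 .
\]
We write $p$ also for $p(u)$, and put $\xi=g/p$. On $\{-k<u<1\}$ the chain rule and \eqref{eq:kato} give, in the weak sense,
\begin{equation}\label{eq:xi}
\Delta p=-p+p''(g^2-p^2),\qquad \dv(p^2\nabla\xi)=p\Delta g-g\Delta p\ge-p''p^3\,\xi(\xi^2-1).
\end{equation}
For the eigenfunction $(1-\eps)u$ these relations hold on all of $X$. Testing the second against $(\xi-1)_+$ gives $\xi\le1$. Letting $\eps\to0$, we find that $g\le p(u)$ and that $f=v^{-1}(u)$ is $1$-Lipschitz. Hence $D\ge\pi/\sqrt{1-a^2/4}$, and $\delta\ge0$.

Assume from now on that $D=\pi$. Then $a=0$, $k=1$, $f=\arcsin u$ and $p=\cos f$. Testing the eigenvalue equation against $(u-1+\eps)_+/\eps$ and using $g^2\le1-u^2$, we get $\m(u=1)\le2\m(1-\eps<u<1)\to0$. In the same way $\m(u=-1)=0$.

\smallskip\noindent\textbf{Step 2: $\xi=1$ on a set of positive measure.}
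The function $W=p-g\ge0$ satisfies $\Delta W\le2W/p^2$ on $\{|u|<1\}$. Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-\frac14,\frac14]$ and is supported in $(-\frac12,\frac12)$. For $0<\beta<1$ let $w=(\beta\chi(u)-W)_+$. By Kato's inequality, $\Delta w\ge-C\beta$ on $X$. Therefore
\[
w\le P_tw+C\beta t\le\beta\big(e^{\pi^2/4t}\,\m(W<\beta)^{1/2}+Ct\big).
\]
Suppose $\m(W=0)=0$. Choosing first $t$ and then $\beta$ small, we get $w\le\beta/2$. So $|\nabla f|\le1-\beta/2$ on $\{|u|\le\frac14\}$. Stretching $f$ on this set produces a $1$-Lipschitz function of oscillation larger than $\pi$, which is impossible.

\smallskip\noindent\textbf{Step 3: $\xi=1$ almost everywhere.}
Let $z=1-\xi$. By \eqref{eq:xi}, $\dv(p^2\nabla z)\le2z$ and $p\Delta p=-p^2+1-\xi^2$ on $\{|u|<1\}$. The cutoffs $\chi_\eps=\min\{1,(p/\eps-1)_+\}$ satisfy $\int p^2|\nabla\chi_\eps|^2\le4\m(p\le2\eps)\to0$. For $\beta>0$ put $\psi=\log(z+\beta)-c_\beta$, with the constant $c_\beta$ chosen so that $\int p\psi=0$. Testing the inequality for $z$ against $\chi_\eps^2/(z+\beta)$ gives $\int p^2|\nabla\psi|^2\le C$. For $\phi=\chi_\eps\psi$, the Poincar\'e inequality gives
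\[
\int p^2\phi^2-\Big(\int p\phi\Big)^2\le\int|\nabla(p\phi)|^2=\int p^2|\nabla\phi|^2+\int p^2\phi^2-\int(1-\xi^2)\phi^2 .
\]
Letting $\eps\to0$, we obtain $\int(1-\xi^2)\psi^2\le C$. By Step 2, $c_\beta\to-\infty$ as $\beta\to0$, so $\psi\to+\infty$ on $\{z>0\}$. By Fatou's lemma, $z=0$ a.e.

\smallskip\noindent\textbf{Step 4: the needles.}
Let $\vp=f+\pi/2$. Then $|\nabla\vp|=1$, and $\Delta\vp=0$ on $\{0<\vp<\pi\}$ by the chain rule. Thus
\[
\int\Theta'(\vp)w=-\int\Theta(\vp)\,\partial w\qquad\text{for $\Theta\in C_c^\infty(0,\pi)$ and Lipschitz $w$.}
\]
Taking $w=1$ shows that $\m=\frac1\pi\int_0^\pi\m_t\,dt$, with probability measures $\m_t$ on $\{\vp=t\}$. Taking $w$ in a countable family of $1$-Lipschitz functions that determines $W_1$ shows that $W_1(\m_t,\m_{t'})\le|t-t'|$, after a change on a null set of times. An optimal coupling must then move all mass by exactly $|t-t'|$. So $t\mapsto\m_t$ has unit speed for $W_2$.

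By the lifting theorem of \cite{Lis}, the $\m_t$ are the marginals of a probability measure $\q$ on curves with $\int\!\int_0^\pi|\dot\gamma|^2dt\,d\q=\pi$. Since $\vp(\gamma(t))=t$, these curves are needles with $\eps_\gamma=0$, and $j=1$. \qed

\section{The heat flow along a ruling}\label{sec:heat}

Fix a ruling as in Theorem \ref{thm:ruling}. Nothing in this section depends on $N$.

\subsection{Comparison with the heat flow of the segment}
We have $\m(j\le\frac12)\le C\delta$. With Lemma \ref{lem:der}, this gives for every interval $J$
\begin{equation}\label{eq:slab}
\m(\vp\in J)\le C(|J|+\delta),\qquad\int(1-|\nabla\vp|^2)\le C\delta .
\end{equation}
The mass of $\q$ is at least $\int j\ge1-C\sqrt\delta$. If $H$ is Lipschitz and $|H|\le\Lambda\en\vp$, then
\begin{equation}\label{eq:div}
\Big|\int\partial H\Big|\le\Big|\int(1-j)\partial H\Big|+\frac1\pi\int\big|H(\gamma(\pi))-H(\gamma(0))\big|\,d\q\le C\sqrt\delta\,\|\nabla H\|_2+C\delta\Lambda .
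\end{equation}
Let $Q_t$ be the Neumann heat semigroup of $[0,\pi]$.

\begin{lemma}\label{lem:inter}
If $\Theta$ is Lipschitz on $[0,\pi]$ and $J$ is an interval with $|J|\ge\delta$, then
\[
\int_{\{\vp\in J\}}\big|P_t(\Theta\circ\vp)-(Q_t\Theta)\circ\vp\big|\le C\Lip(\Theta)\sqrt{\delta t|J|}.
\]
\end{lemma}
\begin{proof}
Assume $\Lip\Theta=1$. Let $|w|\le1$ vanish outside $\{\vp\in J\}$, so that $\|w\|_2^2\le C|J|$. Put $\Theta_s=Q_{t-s}\Theta$ and $H_s=\Theta_s'(\vp)P_sw$. Then
\[
\frac d{ds}\int\Theta_s(\vp)P_sw=-\int\partial H_s-\int\Theta_s''(\vp)(1-|\nabla\vp|^2)P_sw .
\]
We have $|\Theta_s'|\le1$ and $|\Theta_s''|\le C(t-s)^{-1/2}$, and $\Theta_s'$ vanishes at $0$ and $\pi$. By \eqref{eq:rev}, \eqref{eq:slab} and \eqref{eq:div}, the right side is at most $C\sqrt{\delta|J|}\,(s^{-1/2}+(t-s)^{-1/2})$ in absolute value. Integrate over $0<s<t$.
\end{proof}

\subsection{Bundles of curves}
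Fix positive parameters $\beta\le1$, $\eta$, $\tau$ and $L\ge16$ such that
\begin{equation}\label{eq:par}
\delta/\beta\le\eta\le\beta\tau,\qquad \ell:=\sqrt\tau,\qquad a:=L\ell\le\tfrac1{10}.
\end{equation}
In particular $\sqrt\delta\le\beta\ell$. A \emph{bundle} is a measure $\Pi$, of mass $|\Pi|\le1$, on $1$-Lipschitz curves $\sigma:[\eta,\pi-\eta]\to X$ such that
\[
|\vp(\sigma(t))-t|\le2\eta,\qquad \frac1\pi\int\sigma_*(dt)\,d\Pi=\psi\,\m\quad\text{with }\psi\le4C_0 .
\]
We call $\psi$ its \emph{density}. We write $\bar\psi\le\psi$ for the density obtained by using only the times in $[a,\pi-a]$.

A needle is \emph{long} if $\eps_\gamma\le\eta$. The other needles have total measure at most $C\beta$. For a Borel set $E$ of long needles, $\q|_E$ is a bundle, and we denote its density by $\psi_E$.

\begin{lemma}\label{lem:mass}
For every bundle and $0\le t\le2\tau$,
\[
\int_{\{\en\vp\le2a\}}P_t\psi\le C\ell\,(|\Pi|L+\beta),\qquad
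\int_{\{\en\vp\le a/2\}}P_t\bar\psi\le C\ell\,(|\Pi|e^{-cL^2}+\beta).
\]
\end{lemma}
\begin{proof}
Let $b=2a$, respectively $b=a/2$. Take a $(1/\ell)$-Lipschitz $\Theta:[0,\pi]\to[0,1]$ that equals $1$ for $\en s\le b$ and $0$ for $\en s\ge b+\ell$. By the symmetry of $P_t$ and Lemma \ref{lem:inter},
\[
\int\Theta(\vp)P_t\psi\le\int\psi\,(Q_t\Theta)(\vp)+C\sqrt\delta\le|\Pi|\int_0^\pi Q_t\Theta+C\eta/\ell+C\sqrt\delta .
\]
The last two terms are $O(\beta\ell)$, and $\int Q_t\Theta=\int\Theta\le Ca$. For $\bar\psi$, the integral of $Q_t\Theta$ is taken only over $[a,\pi-a]$. By the Gaussian decay of $Q_t$, it is then at most $C\ell e^{-cL^2}$.
\end{proof}

\begin{lemma}[Commutation]\label{lem:comm}
For every bundle and every Lipschitz function $G$,
\[
\int\!\!\int_{a/8}^{\pi-a/8}\Big|\frac d{dt}P_\tau G(\sigma(t))-P_\tau(\partial G)(\sigma(t))\Big|\,dt\,d\Pi\le C\ell\Lip(G)\big(|\Pi|e^{-cL^2}+\sqrt\beta\big).
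\]
\end{lemma}
\begin{proof}
Let $e(\sigma,t)=1-\frac d{dt}P_\tau\vp(\sigma(t))\ge0$. Apply \eqref{eq:BE} to $\vp+sG$ and use $y\le(1+y^2)/2$. For all $s\in\R$ this gives
\[
1-e+s\,\frac d{dt}P_\tau G(\sigma(t))\le1+s\,P_\tau(\partial G)(\sigma(t))+\frac{s^2}2\Lip(G)^2 .
\]
Optimizing in $s$, we see that the integrand in the lemma is at most $\Lip(G)\sqrt{2e}$.

Let $\ell\le h\le\pi/4$. For $t\in[h,2h]$,
\[
\int_{2h}^{\pi-2h}e\le\int_t^{\pi-t}e=\big[P_\tau\vp(\sigma(t))-t\big]+\big[\pi-t-P_\tau\vp(\sigma(\pi-t))\big].
\]
The function $\vartheta=Q_\tau(\mathrm{id})$ is $1$-Lipschitz. It satisfies $\vartheta(\pi-t)=\pi-\vartheta(t)$ and, by reflection, $\vartheta(t)\le t+2\ell e^{-t^2/4\tau}$. Average the last display over $t\in[h,2h]$, integrate against $\Pi$, and use Lemma \ref{lem:inter} to replace $P_\tau\vp$ by $\vartheta\circ\vp$. We get
\[
\int\!\!\int_{2h}^{\pi-2h}e\,dt\,d\Pi\le C\big(|\Pi|\ell e^{-h^2/4\tau}+\eta+\sqrt{\delta\tau/h}\big)\le C\big(|\Pi|\ell e^{-h^2/4\tau}+\beta\tau h^{-1/2}\big).
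\]
By Cauchy--Schwarz,
\[
\int\!\!\int_{\{2h\le\en t\le4h\}}\sqrt e\,dt\,d\Pi\le C\big(|\Pi|\sqrt{h\ell}\,e^{-h^2/8\tau}+\sqrt\beta\,\ell\,h^{1/4}\big).
\]
Sum this over the values $h=2^ka/16\le\pi/4$, $k\ge0$.
\end{proof}

\subsection{Invariance along bundles}
The smoothed density of one bundle is almost constant along the curves of any other.

\begin{proposition}\label{prop:inv}
Let $\Pi_1,\Pi_2$ be bundles with densities $\psi_1,\psi_2$. Then
\[
\int\!\!\int_a^{\pi-a}\Big|\frac d{dt}P_{2\tau}\psi_1(\sigma(t))\Big|\,dt\,d\Pi_2\le C\mathcal E,\qquad \mathcal E:=(|\Pi_1|+|\Pi_2|)e^{-cL^2}+\sqrt{L\beta}.
\]
\end{proposition}
\begin{proof}
Let $X_0=\{\en\vp\le a/2\}$. By Lemma \ref{lem:mass} and Cauchy--Schwarz, for $t,t'\in[0,2\tau]$,
\begin{equation}\label{eq:ends}
\frac1\ell\int_{X_0}P_t\bar\psi_2+\frac1\ell\int_{X_0}P_{t'}\psi_1\,(P_t\bar\psi_2)^{1/2}\le C\mathcal E .
\end{equation}
Put $\Psi=P_\tau\psi_1$, $w=\bar\psi_2\operatorname{sgn}(P_\tau\partial\Psi)$ and $G=P_\tau w$. By \eqref{eq:rev}, both $\Psi$ and $G$ are bounded and $(C/\ell)$-Lipschitz, and
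\begin{equation}\label{eq:G}
|G|\le P_\tau\bar\psi_2,\qquad|\nabla G|\le C\ell^{-1}(P_\tau\bar\psi_2)^{1/2},\qquad P_\tau|\nabla G|\le C\ell^{-1}(P_{2\tau}\bar\psi_2)^{1/2}.
\end{equation}
By Lemma \ref{lem:comm} for $\Pi_2$ and $\Psi$, it suffices to bound
\[
\int\bar\psi_2\,|P_\tau\partial\Psi|=\int G\,\partial\Psi=\int\partial(G\Psi)-\int\Psi\,\partial G .
\]
Let $\chi:[0,\pi]\to[0,1]$ be $(1/\ell)$-Lipschitz, equal to $0$ for $\en t\le a/8$ and to $1$ for $\en t\ge a/4$.

By \eqref{eq:div}, $|\int\partial(\chi(\vp)G\Psi)|\le C\beta$. The function $|\partial((1-\chi(\vp))G\Psi)|$ vanishes outside $X_0$ and is at most $C|G|/\ell+\Psi|\nabla G|$. So \eqref{eq:ends} and \eqref{eq:G} give $|\int\partial(G\Psi)|\le C\mathcal E$.

Next,
\[
\int\Psi\,\partial G=\int\psi_1P_\tau(\partial G)=\frac1\pi\int\!\!\int P_\tau(\partial G)(\sigma(t))\,dt\,d\Pi_1 .
\]
Insert the factors $1-\chi(t)$ and $\chi(t)$. The first part is bounded by $\int_{X_0}\psi_1P_\tau|\nabla G|\le C\mathcal E$. In the second, Lemma \ref{lem:comm} for $\Pi_1$ lets us replace $P_\tau(\partial G)(\sigma(t))$ by $\frac d{dt}P_\tau G(\sigma(t))$ at a cost $C\mathcal E$. After integration by parts in $t$, what remains is bounded by
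\[
\int\!\!\int|\chi'(t)|\,|P_\tau G(\sigma(t))|\,dt\,d\Pi_1\le\frac C\ell\int_{X_0}P_{2\tau}\bar\psi_2\le C\mathcal E .\qedhere
\]
\end{proof}

\begin{corollary}[Trapping]\label{cor:trap}
Let $\Pi$ be a bundle, and let $J\subset[a,\pi-a]$ be an interval of length $\rho$, with $\tau\le\beta\rho^2$. Suppose that $\sigma(J)\subset S$ for $\Pi$-a.e.\ $\sigma$. Let $E$ be a set of long needles that contains every long needle meeting the open $\rho$-neighborhood $S^\rho$ of $S$. Then for every $t\in[a,\pi-a]$,
\[
\int\big(1-P_{2\tau}\psi_E(\sigma(t))\big)_+\,d\Pi\le C(|\Pi|+\q(E))e^{-cL^2}+C\sqrt{L\beta}.
\]
\end{corollary}
\begin{proof}
We may assume that $S$ is closed and that $\vp(S)$ is within $2\eta$ of $J$. Then $\m(S^\rho)\le C\rho$. On $S^\rho$, $\psi_E$ equals the density of all long needles. Hence
\[
\int_{S^\rho}|1-\psi_E|\le C(\sqrt{\delta\rho}+\beta\rho+\eta)\le C\beta\rho .
\]
With $\zeta=(1-\dd(\cdot,S)/\rho)_+$ and the heat kernel $p_t$, we also have
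\[
\int_SP_{2\tau}1_{X\setminus S^\rho}\le\iint(\zeta(x)-\zeta(y))^2p_{2\tau}(x,y)\le4\tau\int|\nabla\zeta|^2\le C\tau/\rho\le C\beta\rho .
\]
Together these give $\int_S(1-P_{2\tau}\psi_E)_+\le C\beta\rho$. So the left side in the corollary is at most $C\beta$ on average over $t\in J$. Proposition \ref{prop:inv} carries the bound to all $t\in[a,\pi-a]$.
\end{proof}

\section{Ruled spaces are thin}\label{sec:thin}

\subsection{Small sets of needles expand}
For $x\in X$ and $t_0\in[0,\pi]$ put
\[
F_{x,t_0}(\rho)=\q\{\gamma:\dd(x,\gamma(t_0))\le\rho\}.
\]

\begin{proposition}\label{prop:exp}
There is a universal $c_0\in(0,\frac12)$ with the following property. For every $\kappa>0$ there is $K=K(\kappa)$ such that, if $0<r\le1$, $r\ge K\sqrt\delta$ and $t_0\in[r,\pi-r]$, then
\[
F_{x,t_0}(\rho)\ge\kappa\quad\Longrightarrow\quad F_{x,t_0}(\rho+r)\ge c_0 .
\]
\end{proposition}

\begin{proof}
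Write $F=F_{x,t_0}$. It suffices to prove that $\kappa\le F(\rho)\le c_0$ implies $F(\rho+r)\ge2F(\rho)$. Indeed, we can then divide $r$ into $\lceil\log_2(1/\kappa)\rceil$ equal steps and enlarge $K$. So suppose that $\kappa\le F(\rho)\le c_0$ and $F(\rho+r)<2F(\rho)$.

We will choose universal constants $L_1,L_2\ge16$, and after them a small $\beta$ depending on $\kappa$. Put
\[
\tau_1=\beta^2r^2,\qquad\tau_2=\beta^4r^2,\qquad\eta=\beta\tau_2,\qquad a_i=L_i\sqrt{\tau_i},\qquad K=\beta^{-3}.
\]
Then \eqref{eq:par} holds at both scales. Let $A$ and $A'$ be the sets of long needles counted by $F(\rho)$ and $F(\rho+r)$, and let $\mu=\q(A)$. For small $\beta$ we have $\mu\ge F(\rho)/2\ge\kappa/2$ and $\q(A')\le4\mu$.

\smallskip\noindent\textbf{Step 1: down to the bottom.}
Let $\phi_1=P_{2\tau_1}\psi_{A'}$ and $J=[t_0,t_0+r/10]$. A long needle that comes within $r/10$ of $\gamma(J)$, for some $\gamma\in A$, belongs to $A'$. So Corollary \ref{cor:trap}, at scale $\tau_1$ and with $\Pi=\q|_A$, gives
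\[
\int_A\big(1-\phi_1(\gamma(a_1))\big)_+d\q\le C\mu e^{-cL_1^2}+C\sqrt{L_1\beta}\le\mu/4
\]
for a universal $L_1$ and small $\beta$. Hence $A_1=\{\gamma\in A:\phi_1(\gamma(a_1))\ge\frac12\}$ has measure at least $\mu/2$.

\smallskip\noindent\textbf{Step 2: few needles start near $A_1$.}
Let $E$ be the set of long needles $\gamma'$ for which $\gamma'(a_1)$ is within $4a_1$ of the set $\{\gamma(a_1):\gamma\in A_1\}$. By the Harnack inequality \eqref{eq:harnack}, $\phi_1\ge ce^{-7L_1^2}$ on $\gamma'([a_1,2a_1])$ for all $\gamma'\in E$. By Lemma \ref{lem:mass},
\[
ce^{-7L_1^2}a_1\,\q(E)\le\int_{\{\en\vp\le2a_1\}}\psi_E\phi_1\le Ca_1(\mu+\beta).
\]
So $\q(E)\le C_2\mu$ with a universal $C_2$.

\smallskip\noindent\textbf{Step 3: the diameter bound.}
Let $\nu_0$ be the law of $\gamma(t)$, where $\gamma$ is chosen from $A_1$ according to $\q$ and $t$ is uniform in $[\eta,2\eta]$. Let $\nu_1$ be the law of $\gamma(t)$, where $\gamma$ is chosen from \emph{all} long needles and $t$ is uniform in $[\pi-2\eta,\pi-\eta]$. Both measures are at most $\Lambda\m$, with $\Lambda=\pi C_0/(\eta\,\q(A_1))$. Join them as in (T1) by geodesics $\sigma$ parametrized on $[0,\pi]$, and let $\Pi$ be $\q(A_1)$ times the resulting measure.

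Since $D=\pi$, these geodesics are $1$-Lipschitz. As $\vp(\sigma(0))\le2\eta$ and $\vp(\sigma(\pi))\ge\pi-2\eta$, it follows that $|\vp(\sigma(t))-t|\le2\eta$ for all $t$. A given point can therefore be visited only during a time interval of length $4\eta$. So the density of $\Pi$ is at most $\frac1\pi\q(A_1)\Lambda\cdot4\eta=4C_0$, and $\Pi$ is a bundle.

Let $J=[a_1/2,a_1]$. Suppose that a long needle $\gamma'$ comes within $a_1/2$ of $\sigma(J)$, at a time $t'$. Then $t'\le2a_1$. If $\sigma(0)$ lies on $\gamma\in A_1$, then
\[
\dd(\gamma'(a_1),\gamma(a_1))\le a_1+a_1/2+a_1+a_1\le4a_1,
\]
so $\gamma'\in E$. Put $\phi_2=P_{2\tau_2}\psi_E$. Corollary \ref{cor:trap}, now at scale $\tau_2$, gives
\[
\int\big(1-\phi_2(\sigma(\pi-a_2))\big)_+d\Pi\le C(1+2C_2)|\Pi|e^{-cL_2^2}+C\sqrt{L_2\beta}\le|\Pi|/4
\]
for a universal $L_2$ and small $\beta$.

\smallskip\noindent\textbf{Step 4: most needles end near $E$.}
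By Step 3, at least half of the mass of $\nu_1$ is within $a_2$ of $\{\phi_2\ge\frac12\}$. By \eqref{eq:harnack}, there is a set of long needles of measure at least $\frac14$ on which $\phi_2(\gamma(t))\ge ce^{-3L_2^2}$ for all $t\in[\pi-2a_2,\pi-a_2]$. As in Step 2, Lemma \ref{lem:mass} gives
\[
ce^{-3L_2^2}a_2\le\int_{\{\en\vp\le2a_2\}}\phi_2\le Ca_2(\q(E)+\beta).
\]
So $\q(E)\ge c_2$ with a universal $c_2>0$. But $\q(E)\le C_2\mu\le C_2c_0$. The constants $c_2$ and $C_2$ depend neither on $\kappa$ nor on $c_0$, so we reach a contradiction by choosing $c_0<c_2/C_2$.
\end{proof}

\subsection{Every point is close to many needles}

\begin{proposition}\label{prop:ahl}
There is a universal $C_3\ge1$ with the following property. Let $R=C_3N\sqrt\delta$ if $N<\infty$ and $\delta>0$, and let $R>0$ be arbitrary if $\delta=0$. Assume $R\le1$. Then for every $x\in X$, the needles with $\eps_\gamma\le R$ that meet $B(x,R)$ have measure at least $c_0/2$. Moreover
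\begin{equation}\label{eq:ahl}
c\rho\le\m(B(x,\rho))\le C\rho\qquad\text{for all $x\in X$ and }2R\le\rho\le\pi .
\end{equation}
\end{proposition}

\begin{proof}
The first claim and $j\le C_0$ give the lower bound in \eqref{eq:ahl}. The upper bound follows from \eqref{eq:slab}. It remains to prove the first claim.

If $\delta=0$, let $r=R/5$ and take $t_0\in[r,\pi-r]$ within $r$ of $\vp(x)$. Since $\m(B(x,r))>0$ and $j=1$, we have $F_{x,t_0}(3r)>0$. Proposition \ref{prop:exp} applies for every $\kappa$ and gives $F_{x,t_0}(4r)\ge c_0$.

Now let $N<\infty$ and $\delta>0$. Put $r=K\sqrt\delta$ and $C_3=22K$, with a large universal $K$ to be fixed below. The needles with $\eps_\gamma>r/2$ have measure at most $c_0/2$. Let
\[
\rho_*=\inf\{\rho:F_{x,t_0}(\rho)\ge c_0\text{ for some }t_0\in[r,\pi-r]\}.
\]
This is finite, because $\q$ has mass at least $\frac12$. It suffices to show that $\rho_*\le20Nr$, so suppose the contrary.

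Choose $t_0$ with $F_{x,t_0}(\rho_*+r)\ge c_0$. The compact set
\[
S=\{y:\dd(x,y)\le\rho_*+2r,\ |\vp(y)-t_0|\le r/2\}
\]
then has measure at least $cr$. Contract $S$ towards $x$ by the fraction $t=10r/\rho_*\le1/(2N)$. By (T2), the resulting set has measure at least $(1-t)^N\m(S)\ge\m(S)/2$. Points move by at most $11r$, so this set lies in
\[
\{y:\dd(x,y)\le\rho_*-8r,\ |\vp(y)-t_0|\le12r\}.
\]
Hence for some interval $J\subset[0,\pi]$ of length $r$, the set $S'=\{\dd(x,\cdot)\le\rho_*-8r,\ \vp\in J\}$ has measure at least $c'r$, with $c'$ universal. For large $K$,
\[
\int_{S'}j\ge c'r-C\sqrt{\delta r}\ge c'r/2 .
\]
So the needles passing through $S'$ at a time in $J$ have measure at least $\kappa:=c'/2$. Let $t_1$ be an endpoint of $J$ lying in $[r,\pi-r]$. Then $F_{x,t_1}(\rho_*-7r)\ge\kappa$. If $K\ge K(\kappa)$, Proposition \ref{prop:exp} gives $F_{x,t_1}(\rho_*-6r)\ge c_0$. This contradicts the definition of $\rho_*$.
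\end{proof}

When $\delta=0$, \eqref{eq:ahl} holds at all scales. So $X$ is compact, and hence geodesic, also for $N=\infty$.

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Local one-dimensionality}

\begin{lemma}\label{lem:1man}
Let $Y$ be a proper geodesic $\RCD(0,\infty)$ space with $c\rho\le\m(B(y,\rho))\le C\rho$ for all $y$ and all $\rho\le1$. Then $Y$ is isometric to a line, a half-line, a segment or a circle.
\end{lemma}
\begin{proof}
Let $S$ be a compact subset of a geodesic. Counting a maximal $2\rho$-separated subset of $S$ gives $\m(S^\rho)\ge c\mathcal H^1(S)$. Letting $\rho\to0$, we get $\m\ge c\mathcal H^1$ on every geodesic.

It follows that geodesics do not branch. Indeed, suppose that unit speed geodesics $\gamma,\gamma'$ agree on $[0,s]$ and differ at a time $l$. For small $b<s$ and $t$ uniform in $[0,b]$, send $\gamma(t)$ to $\gamma(l-b+t)$ or to $\gamma'(l-b+t)$ with equal probability. This plan is optimal, because it moves every point by $l-b$ and increases $\dd(\gamma(0),\cdot)$ by the same amount. Its marginals are absolutely continuous, and it is not induced by a map. This contradicts (T3).

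Fix $y\in Y$. By non-branching, geodesics from $y$ with different germs are disjoint near $y$, except at $y$. Each contributes at least $c\rho$ to $\m(B(y,\rho))$ for small $\rho$, so there are finitely many germs. A small ball around $y$ is therefore a union of $k$ arcs that meet only at $y$. Short geodesics between different arcs pass through $y$, so $k\le2$ by non-branching. Thus $Y$ is a complete connected Riemannian $1$-manifold, possibly with boundary.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $K_0$ be a sufficiently large universal constant. Suppose that \eqref{eq:ahl} holds with $R\le K_0^{-2}$, and put $\rho=K_0R$.
\begin{enumerate}
\item If $\gamma$ is a unit speed geodesic defined on $[t-10\rho,t+10\rho]$, then every point of $B(\gamma(t),5\rho)$ is within $\rho$ of $\gamma$.
\item There are no three points in $X$ with mutual distances at least $3$.
\end{enumerate}
\end{lemma}
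\begin{proof}
Suppose that (1) fails along a sequence with $K_0\to\infty$. Consider the pointed spaces $(X,\dd/\rho,\m/\rho,\gamma(t))$. By \eqref{eq:ahl}, their covering numbers and the measures of their balls are eventually bounded at each fixed scale. So a subsequence converges in the pointed measured Gromov--Hausdorff sense. By (T4), the limit satisfies the hypotheses of Lemma \ref{lem:1man}. It is unbounded because $\rho\le1/K_0$, so it is a line or a half-line. There, a geodesic of length $20$ contains the closed ball of radius $5$ about its midpoint, which is a contradiction.

For (2), argue in the same way without rescaling. The limit is a segment or a circle of diameter $\pi$, and neither contains three such points.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We know that $\delta\ge0$, and the model spaces have $\delta=0$. If $N<\infty$ and $C_3N\sqrt\delta>K_0^{-2}$, then (2) is trivial. Otherwise take a ruling, let $R\le K_0^{-2}$ be as in Proposition \ref{prop:ahl}, and put $\rho=K_0R$. We will construct $M$ and $\theta$ with both errors in (2) at most $C\rho$. This proves (2) when $\delta>0$. When $\delta=0$, we let $R\to0$ and find that $X$ is at measured Gromov--Hausdorff distance zero from a model space, hence isomorphic to it.

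From now on we consider only needles with $\eps_\gamma\le R$. The others have measure at most $C\delta/R\le C\rho$.

\smallskip\noindent\textbf{Tubes.}
Let $\Omega=\{\en\vp>11\rho\}$. For a needle $\gamma$, put $d_\gamma(x)=\dd(x,\gamma(\vp(x)))$. If $x\in\Omega$ and $d_\gamma(x)<5\rho$, then $x$ is within $\rho$ of $\gamma$ by Lemma \ref{lem:flat}(1), and so $d_\gamma(x)\le2\rho$. Therefore the \emph{tube}
\[
T_\gamma=\{x\in\Omega:d_\gamma(x)\le2\rho\}
\]
is open and closed in $\Omega$.

Two tubes that meet are equal. Indeed, if $T_\gamma$ meets $T_{\gamma'}$, then $d_\gamma\le4\rho$ at some point of $\gamma'\cap\Omega$. By connectedness $\gamma'\cap\Omega\subset T_\gamma$. Then $d_\gamma\le4\rho$ on $T_{\gamma'}$, so $T_{\gamma'}\subset T_\gamma$, and the reverse inclusion follows by symmetry.

By Proposition \ref{prop:ahl}, the tubes cover $\Omega$. A path between different tubes must leave $\Omega$. So the midpoints of needles in different tubes are at distance at least $\pi-22\rho$. By Lemma \ref{lem:flat}(2) there are at most two tubes. Choose one needle in each. Since every point is within $R$ of some needle,
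\begin{equation}\label{eq:near}
\text{every $x\in X$ satisfies $d_\gamma(x)\le30\rho$ for one of the chosen needles $\gamma$.}
\end{equation}

\smallskip\noindent\textbf{Case I: one tube.}
Take $M=[0,\pi]$ and $\theta=\vp$. By \eqref{eq:near},
\[
|\vp(x)-\vp(y)|\le\dd(x,y)\le|\vp(x)-\vp(y)|+60\rho .
\]
The measure $\vp_*(j\m)$ is at most $\m_M$, and $\|1-j\|_1\le C\sqrt\delta$. So $\|\theta_*\m-\m_M\|_{TV}\le C\sqrt\delta$.

\smallskip\noindent\textbf{Case II: two tubes.}
Call them $T_\pm$, with chosen needles $\gamma_\pm$. We claim that
\begin{equation}\label{eq:close}
\dd(\gamma_+(0),\gamma_-(0))\le200\rho,\qquad\dd(\gamma_+(\pi),\gamma_-(\pi))\le200\rho .
\end{equation}
Suppose that the first inequality fails. Then $\dd(\gamma_+(t),\gamma_-(t))>60\rho$ for all $t\le2$. For $t\le50\rho$ this is the triangle inequality. For $50\rho\le t\le2$ it holds because a path between the tubes leaves $\Omega$. By \eqref{eq:near}, $\{\vp\le2\}$ is then the disjoint union of the two closed sets on which $d_{\gamma_\pm}\le30\rho$. So a geodesic from $\gamma_+(0)$ to $\gamma_-(0)$ leaves $\{\vp\le2\}$, and its length is at least $4-2\rho>\pi$. This is a contradiction. The second inequality is symmetric.

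Take $M=\R/2\pi\mathbb Z$. Let $\theta=-\vp$ on $T_-$ and $\theta=\vp$ elsewhere. By \eqref{eq:near} and \eqref{eq:close}, moving along $\gamma_\pm$ gives $\dd(x,y)\le\dd_M(\theta(x),\theta(y))+C\rho$. The reverse inequality holds with error $22\rho$, because $\vp$ is $1$-Lipschitz and paths between the tubes leave $\Omega$.

It remains to compare the measures. Let $w_\pm$ be the measure of the needles whose tube is $T_\pm$. Then $w_++w_-=1+O(\rho)$, and $w_\pm\ge c_0/2$ by Proposition \ref{prop:ahl}. Up to $C\rho$ in total variation, $\theta_*\m$ has density $w_\pm/\pi$ on the two half-circles. Let $A=\theta^{-1}[\frac12,1]$ and $B=\theta^{-1}[-1,-\frac12]$. By the distortion bound,
\[
Z_{1/4}(A,B)\subset\theta^{-1}\big[\tfrac18-C\rho,\tfrac58+C\rho\big].
\]
So (T2) gives $w_++C\rho\ge w_+^{3/4}w_-^{1/4}$, that is, $w_-\le w_++C\rho$. By symmetry, $w_\pm=\frac12+O(\rho)$. Hence $\|\theta_*\m-\m_M\|_{TV}\le C\rho$.

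In both cases the measure bound shows that $\theta(X)$ is $C\rho$-dense in $M$, so $\ww\le C\rho$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
The upper bound follows from Theorem \ref{thm:main} and $\ww\le D$. For the lower bound, let $2\le N<\infty$ and $0<b\le1$. Consider the convex planar set
\[
X=\Big\{(t,s):0\le s\le b,\ |t|\le l(s):=\frac\pi2-\frac{s^2}\pi\Big\},
\]
with the Euclidean distance and the normalized measure $(b-s)^{N-2}dt\,ds$. The $(N-2)$-th root of the weight is concave (for $N=2$ the weight is constant), so $X$ is an $\RCD(0,N)$ space.

Its diameter is $\pi$. Indeed, it contains $(\pm\pi/2,0)$, and for two points of $X$ with $S=s^2+s'^2\le2$ we have
\[
(t-t')^2+(s-s')^2\le(\pi-S/\pi)^2+S\le\pi^2 .
\]

The function $\sin t$ has mean zero. On the slice at height $s$,
\[
\int_{-l}^l(\cos^2t-\sin^2t)\,dt=\sin\frac{2s^2}\pi\le\frac{2s^2}\pi,\qquad\int_{-l}^l\sin^2t\,dt\ge\frac\pi2-\frac2\pi\ge\frac2\pi .
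\]
Therefore
\[
\delta\le\frac{\int_0^bs^2(b-s)^{N-2}\,ds}{\int_0^b(b-s)^{N-2}\,ds}=\frac{2b^2}{N(N+1)}\le\frac{2b^2}{N^2}.
\]
On the other hand, $X$ contains the equilateral triangle with vertices $(\pm b/\sqrt3,0)$ and $(0,b)$. So $\ww\ge b/6$ by Corollary \ref{cor:tri}. For finite $N$, take $b=\min\{1,N\sqrt{\eps/2}\}$. For $N=\infty$, use the same example with $b=1$ and any finite dimension parameter larger than $\max\{2,\sqrt{2/\eps}\}$. \qed

\end{document}
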